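\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\noindent{\LARGE\bf Projective modules for two families of\\[.2cm]
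noncommutative Hopf fibrations}
\bigskip

\noindent\hrulefill
\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
{\small We classify all finitely generated projective modules over the polynomial
algebras of the Podle\'s spheres and of the spheres $S^2_{pq}$ glued from two quantum
discs. The rank and the Chern number identify the algebraic $K_0$-group with $\Z^2$,
and they determine every module of rank at least two up to isomorphism. The rank-one
modules with a given Chern number are parametrized by matrices of Calogero--Moser type.
The Hopf line bundle corresponds to the matrices of size zero.}

\section*{Abridged version}

Hajac, Matthes and Szyma\'nski \cite{HMS} considered the line bundles $\cL_\mu$,
$\mu\in\Z$, associated with two kinds of quantum Hopf fibrations, $S^3_{pq}\to S^2_{pq}$
and $SU_q(2)\to S^2_{q,s}$. They proved that $\cL_\mu$ has rank one and Chern number
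$\mu$. They deduced that these two invariants map the positive cone of the algebraic
$K_0$-group onto a set containing $\Z_{>0}\times\Z$. Here we determine exactly what the
two invariants detect, and we describe all the modules that they fail to distinguish.

The answer involves the following sets. Given $t\in\C^\times$ and $a\in\C[h]$, let
$\cM_n(a;t)$ be the set of simultaneous conjugacy classes of quadruples $(X,Y,H,H')$ of
complex $n\times n$ matrices such that $H$ and $H'$ are invertible, have the same
characteristic polynomial, and
\[
XH=H'X,\quad YH'=HY,\quad YX=a(H),\quad XY=a(H'),\quad \rk(H'-tH)\le1 .
\]
The set $\cM_0(a;t)$ is a point. Put $\cM(a;t)=\bigsqcup_{n\ge0}\cM_n(a;t)$. For $a=1-h$
we can eliminate $H$ and $H'$, so that $\cC(t):=\cM(1-h;t)$ consists of the conjugacy
classes of pairs with
\[
\det(1-YX)\neq0,\qquad \rk\big(XY-tYX-(1-t)\big)\le1 .
\]
By convention, $\cC(0)$ is a point.

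\begin{theoremA}
Let $0\le p,q<1$ and $B=\cO(S^2_{pq})$. The rank and the Chern number give an isomorphism
$K_0(B)\cong\Z^2$. A projective module of rank $r\ge2$ and Chern number $\mu$ is isomorphic
to $\cL_\mu\oplus B^{r-1}$. The isomorphism classes of projective modules of rank one and
Chern number $\mu$ are in bijection with $\cC(p)\times\cC(q)$.
\end{theoremA}

\begin{theoremB}
Let $0<q<1$, $0\le s\le1$ and $B=\cO(S^2_{q,s})$. The rank and the Chern number give an
isomorphism $K_0(B)\cong\Z^2$. A projective module of rank $r\ge2$ and Chern number $\mu$ is
isomorphic to $\cL_\mu\oplus B^{r-1}$. The isomorphism classes of projective modules of rank
one and Chern number $\mu$ are in bijection with $\cM\big((q^{2\mu}-h)(h+s^2);q^2\big)$.
\end{theoremB}

In both cases $\cL_\mu$ corresponds to $n=0$. Nonzero projective modules of rank zero exist
only for $S^2_{pq}$ with $pq=0$, and we list them as well. Each $\cM_n$ above contains a
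$2n$-parameter family. Hence, apart from the case $p=q=0$, every Chern number is shared by
uncountably many modules of rank one, and the bound $r\ge2$ is optimal.

\section*{Introduction}

The Chern numbers of quantum Hopf line bundles were computed in \cite{Ha} for the standard
Podle\'s sphere and in \cite{HMS} for the two families above. Later, Wagner \cite{Wa}
simplified the index computation by means of fibre products of $C^*$-algebras, and
Brzezi\'nski \cite{Br} carried it out for a class of generalized Weyl algebras. The
bivariant $K$-theory of such algebras, viewed as locally convex algebras, was found in
\cite{GV}. Classifications up to isomorphism are available after $C^*$-completion. For a
generic Podle\'s sphere, cancellation then holds in every positive rank and fails in rank
zero; see Sheu \cite{Sh}. We know of no classification over the polynomial algebras, which
are the setting of \cite{HMS}. It turns out to be quite different.

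Our results rest on one theorem about generalized Weyl algebras (Theorem~\ref{main}), which
has three parts. The first computes $K_0$. It is the multiplicative analogue of a result of
Hodges \cite{Ho} (see also \cite{RS}), whose progenerators we also use. The second is
cancellation in rank two. Our algebras have Krull dimension two, so the general stable range
bound of Stafford starts at rank three. We gain one by applying a theorem of Bass on the
classical equator, and a length argument in the style of Stafford \cite{St} on its complement.

The third and main part treats rank one. Its model is the correspondence of Berest and Wilson
\cite{BW} between ideals of the Weyl algebra and Calogero--Moser matrices. Versions of it are
known for deformed Kleinian singularities \cite{BGK}, noncommutative projective planes
\cite{NS,DV} and the quantum torus \cite{BRT}. The last two are closest to our result for the
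quantum disc. Our matrix equations are of the type studied by Chalykh and Fairon \cite{CF}
for multiplicative quiver varieties of cyclic quivers. The proof below is direct. It
replaces the sheaf cohomology of \cite{BW} by a pushout of $\C[h]$-modules, and it recovers a
module as the space of finite solutions of a recurrence, much as in the realization theory
of linear systems.

Throughout, algebras are complex and unital, modules are left modules unless stated otherwise,
and projective modules are finitely generated.

\section{Generalized Weyl algebras and cancellation}

Fix $t\in\C^\times$ that is not a root of unity. Put $R=\C[h]$, $F=\C(h)$ and
$\sigma(f)(h)=f(th)$. Let $Q=F[x^{\pm1};\sigma]$ be the skew Laurent ring with
$xf=\sigma(f)x$, graded by the powers of $x$. It is a principal ideal domain whose units are
its nonzero homogeneous elements.

Let $a\in R$ have $m\ge1$ roots $\zeta_1,\dots,\zeta_m$. We assume throughout that
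\emph{the roots are simple and the orbits $O_i=t^\Z\zeta_i$ are pairwise disjoint}. One root
may be zero. The generalized Weyl algebra $A=A(a)$ is the subalgebra of $Q$ generated by $h$,
$x$ and $y=ax^{-1}$. Its defining relations are
\begin{equation}\label{rel}
xh=thx,\qquad hy=tyh,\qquad yx=a,\qquad xy=\sigma(a).
\end{equation}
It is a noetherian domain, and $A=\bigoplus_{j\in\Z}v_jR$, where $v_j=x^j$ and $v_{-j}=y^j$
for $j\ge0$. The ring $Q$ is the localization of $A$ at $R\setminus\{0\}$, and the rank of a
projective module $P$ is the rank of the free module $Q\ot_AP$. Since $hA=Ah$, we can form
\[
A_h=A[h^{-1}],\qquad \bar A=A/hA=\C[x,y]/(xy-a(0)).
\]
The ring $\bar A$ is commutative, reduced, connected and one-dimensional.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $A$ has finite global dimension, and $A_h$ is hereditary.
\item[(ii)] Every nonzero two-sided ideal of $A$ contains a power of $h$. In particular, $h$ is
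not invertible on any nonzero finite-dimensional $A$-module.
\item[(iii)] If $P$ is projective of rank $r$, then $P/hP$ has rank $r$ over $\bar A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We apply \cite[Theorem 1.6]{Bav} to $R$ and to $R[h^{-1}]$. It says that a generalized Weyl
algebra over a Dedekind domain, with $a\ne0$ squarefree, has global dimension at most two. The
dimension is one unless a positive power of $\sigma$ fixes a maximal ideal or maps a prime
factor of $a$ to another one.

(ii) If $\xi$ has degree $j$, then $\xi h=t^jh\xi$. Applying operators
$\xi\mapsto\xi h-t^jh\xi$, we find a nonzero homogeneous element in the ideal $I$. Hence
$I\cap R=fR\neq0$, and $f$ divides both $xfy=\sigma(fa)$ and $yfx=\sigma^{-1}(f)a$. Suppose that
$f$ has a root $\lambda\ne0$. Let $k\le l$ be the least and the greatest exponent with
$f(t^k\lambda)=f(t^l\lambda)=0$. Then $a(t^k\lambda)=a(t^{l+1}\lambda)=0$, contrary to our assumption.

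(iii) Let $r'$ be the rank of $P/hP$. Choose $r'$ elements of $P$ that are linearly independent
over $\bar A$ modulo $hP$. They are independent over $A$, because $h$ is injective on $P$ and
$\bigcap_kh^kA=0$. Thus $r'\le r$. The same inequality for a complement of $P$ in a free module
gives equality.
\end{proof}

For $\xi\in P$, let $O(\xi)=\{f(\xi):f\in P^*\}$, where $P^*=\Hom_A(P,A)$. This is a right ideal.

\begin{proposition}\label{cancel}
Let $P$ be projective of rank at least two. If $b\in A$ and $\xi\in P$ satisfy $bA+O(\xi)=A$, then
$O(\xi+b\eta)=A$ for some $\eta\in P$. Consequently, $A\oplus P\cong A\oplus P'$ implies $P\cong P'$.
\end{proposition}

\begin{proof}
The hypothesis is preserved when $\xi$ is replaced by $\xi+b\eta$. The first assertion holds over
a commutative noetherian ring whenever the rank exceeds the dimension \cite[Ch.~IV, \S3]{Bass}.
Applying this to $\bar A$, we may assume that $g:=f_1(\xi)\in1+hA$ for some $f_1\in P^*$.

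Consider the right module $N=A/gA$. It satisfies $Nh=N$. Since $N$ is noetherian, $h$ acts
bijectively on it. For a submodule $C$, the ascending chain $Ch^{-k}$ stabilizes, so $Ch=C$.
Thus $N=A_h/gA_h$, with the same submodules over $A$ and over $A_h$. A proper cyclic module over
a hereditary noetherian domain has finite length \cite[\S5.4]{MR}, so $N$ has finite length.

Replace $\xi$ by an element of $\xi+b\ker f_1$ for which $O(\xi)$ is maximal. This does not
change $g$. The map $\varphi:P^*\to N$, $f\mapsto f(\xi)+gA$, has image $N_0=O(\xi)/gA$. Suppose
that $N_0\ne N$, and let $\bar b$ be the class of $b$. Then $\bar bA\not\subseteq N_0$. Let $C$ be
minimal among the submodules of $\bar bA$ not contained in $N_0$.

As the rank is at least two, there is $0\ne\eta\in\ker f_1$. The right ideal
$I=\{f(\eta):f\in\ker\varphi\}$ is nonzero, because $N$ is a torsion module. By
Lemma~\ref{basic}(ii), $CI=CAI\supseteq Ch^k=C$ for some $k$. Hence some element $\bar bz\in C$,
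with $z\in A$, satisfies $\bar bzI\not\subseteq N_0$. By minimality, $\bar bzI=C$.

The map attached to $\xi+bz\eta$ is $\psi(f)=\varphi(f)+\bar bzf(\eta)$. It agrees with $\varphi$
modulo $C$, and $\psi(\ker\varphi)=C$. Its image is therefore $N_0+C\supsetneq N_0$. This
contradicts maximality, so $O(\xi)=A$.

Finally, an isomorphism $A\oplus P'\to A\oplus P$ sends $(1,0)$ to a pair $(b,\xi)$ as above.
Elementary automorphisms take this pair successively to $(b,\xi+b\eta)$, $(1,\xi+b\eta)$ and
$(1,0)$. Passing to quotients gives $P'\cong P$.
\end{proof}

\section{Lattices and Calogero--Moser matrices}

A \emph{lattice} is a finitely generated $A$-submodule $M\subseteq Q$ with $FM=Q$. Every projective
module of rank one is isomorphic to a lattice. The lattices isomorphic to $M$ are the $Mx^kf$ with
$k\in\Z$ and $f\in F^\times$. Note that $M\cap R\ne0$, and that $Mg\subseteq A$ for some
$0\ne g\in R$.

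A \emph{datum} consists of a finitely generated $R$-module $W$ of rank one, two free rank-one
submodules $\Lambda^\pm\subseteq W$, and linear maps $X:V_0\to V_1$, $Y:V_1\to V_0$ between the
finite-dimensional modules $V_0=W/\Lambda^-$ and $V_1=W/\Lambda^+$, subject to
\begin{equation}\label{pair}
Xh=thX,\qquad hY=tYh,\qquad YX=a,\qquad XY=\sigma(a).
\end{equation}
We write $\pi_j:W\to V_j$ for the quotient maps and $\kappa:W\to F$ for a nonzero $R$-linear map.
The latter is unique up to $F^\times$ and is injective on $\Lambda^\pm$. The constructions below
are symmetric under the exchange $x\leftrightarrow y$, $V_0\leftrightarrow V_1$,
$+\leftrightarrow-$.

\medskip\noindent{\em From data to lattices.}
Finite-dimensional $R$-modules $V_0,V_1$ with maps satisfying \eqref{pair} define an $A$-module
\[
U=\bigoplus_{j\ge0}y^jV_0\ \oplus\ \bigoplus_{j\ge0}x^jV_1 .
\]
Here $x$ acts on $V_0$ by $X$, $y$ acts on $V_1$ by $Y$, and the other products are dictated by
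\eqref{rel}. For a datum, define the $A$-linear map $d:A\ot_RW\to U$ by
$d(1\ot w)=\pi_1w-\pi_0w$. We identify $\sum_jv_j\ot w_j$ with the finitely supported sequence
$(w_j)$. It lies in $\ker d$ if and only if
\begin{align}
\pi_1w_j&=X\pi_0w_{j+1}\quad(j\ge0),\label{plus}\\
\pi_0w_j&=Y\pi_1w_{j-1}\quad(j\le0).\label{minus}
\end{align}
Let $E^+$ be the $R$-module of finitely supported solutions $(w_j)_{j\ge0}$ of \eqref{plus}, and
$E^-$ that of finitely supported solutions $(w_j)_{j\le0}$ of \eqref{minus}. Let
$W^\pm\subseteq W$ be their images under $(w_j)\mapsto w_0$. Then $\ker d=E^+\times_WE^-$. Call the
datum \emph{reachable} if $W=W^++W^-$.

The last nonzero entry of an element of $E^+$ lies in $\Lambda^+$, and the first nonzero entry of
an element of $E^-$ lies in $\Lambda^-$. Hence the $A$-linear map
$\iota:\sum_j v_j\ot w_j\mapsto\sum_j v_j\kappa(w_j)$ is injective on $\ker d$. Since $A$ is
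noetherian and $U$ is $R$-torsion, $\iota(\ker d)$ is a lattice.

\medskip\noindent{\em From lattices to data.}
For a lattice $M$, put $M^+=\bigcup_kx^{-k}M$ and $M^-=\bigcup_ky^{-k}M$. These are $A$-submodules
of $Q$. A subscript such as ${<0}$ selects the elements whose homogeneous components all have
degrees in that range. Define
\[
N^+=M^+/M^+_{<0},\qquad N^-=M^-/M^-_{>0},\qquad W=(N^+\oplus N^-)/\{(\xi,-\xi):\xi\in M\}.
\]
The natural maps $[\,\cdot\,]_\pm:M^\pm\to W$ agree on $M$. Put $\Lambda^+=[M^+_{\le0}]_+$ and
$\Lambda^-=[M^-_{\ge0}]_-$. Then
\[
V_j=\big(M^+/M^+_{<j}\oplus M^-/M^-_{\ge j}\big)/M\qquad(j=0,1),
\]
so left multiplication by $x$ and $y$ induces maps $X$ and $Y$ satisfying \eqref{pair}. Taking the
component of degree zero defines $\kappa:W\to F$. For $M=A$ we get $V_0=V_1=0$.

\begin{proposition}\label{bij}
These constructions are mutually inverse bijections between lattices modulo right multiplication
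by $F^\times$ and isomorphism classes of reachable data. For corresponding objects there is an
exact sequence
\begin{equation}\label{seq}
0\longrightarrow M\longrightarrow A\ot_RW\stackrel{d}{\longrightarrow}U\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a lattice gives a datum.} The map $\kappa$ becomes bijective after tensoring with
$F$, and it is injective on $\Lambda^\pm$. If $Mg\subseteq A$, then $\kappa(\Lambda^\pm)$ is a
nonzero submodule of $Rg^{-1}$. So $\Lambda^\pm$ is free of rank one. Let $\xi\in M^+_{\le0}$
represent a generator of $\Lambda^+$. The elements $x^k\xi$, $k\ge0$, generate $N^+$ over $R$. For
large $k$ we have $x^k\xi\in M_{>0}$, so $[x^k\xi]_+=[x^k\xi]_-=0$. Together with the symmetric
argument, this shows that $W$ is finitely generated.

\emph{Step 2: the lattice is recovered.} The formula $\xi\mapsto([x^{-j}\xi]_+)_{j\ge0}$ defines a
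map $N^+\to E^+$. It is injective, because $x^j\kappa[x^{-j}\xi]_+$ is the component of $\xi$ of
degree $j$. If an element of $E^+$ has last nonzero entry $w_k$, then $w_k=[\eta]_+$ with
$\eta\in M^+_{\le0}$, and subtracting the image of $x^k\eta$ shortens the sequence. Hence
$N^+\cong E^+$, and likewise $N^-\cong E^-$. So the datum is reachable, and
$\ker d\cong N^+\times_WN^-=M$. By the same formula for the components, this identification is
given by $\iota$.

\emph{Step 3: the datum is recovered.} Start from a reachable datum, and let $M=\iota(\ker d)$.
Write $(w_j(\xi))$ for the sequence corresponding to $\xi\in M$. Since $w_{j+1}(x\xi)=w_j(\xi)$ for
$j\ge0$, there is an $R$-linear map
\[
M^+\longrightarrow E^+,\qquad x^{-k}\xi\longmapsto(w_{k+j}(\xi))_{j\ge0}\qquad(k\ge0).
\]
Its kernel is $M^+_{<0}$, as one sees from the last nonzero entry.

We claim that it is onto. Since $W$ is noetherian, there is $k_0$ such that all of $W^+$ is
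attained by solutions supported in $[0,k_0]$. Shift a given element of $E^+$ to the right by
$k>k_0$ places. As $\pi_1$ is onto, we can fill in the entries $k-1,\dots,0$ so that \eqref{plus}
holds. By reachability, we can then subtract a solution supported in $[0,k_0]$ to make the entry
$w_0$ lie in $W^-$. The resulting sequence extends to an element $\xi$ of $M$, and $x^{-k}\xi$ is
the required preimage.

Thus $N^\pm\cong E^\pm$. Since $M=E^+\times_WE^-$ and $W=W^++W^-$, the pushout attached to $M$ is
identified with $W$. Its distinguished submodules come from the solutions supported at $0$, so
they are $\Lambda^\pm$. Under this identification, \eqref{plus} says that
$X\pi_0[\xi]_+=\pi_1[x\xi]_+$ for $\xi\in M^+$. Applying $Y$, and using $YX=a=yx$ and $xM^+=M^+$,
we get $Y\pi_1[\xi]_+=\pi_0[y\xi]_+$. The same holds on $M^-$ by symmetry. So $X$ and $Y$ are
recovered too.

\emph{Step 4: $d$ is onto.} Take an element of $U$. Its components in the $x^jV_1$ can be matched
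by a finite sequence $(w_j)_{j\ge0}$, chosen by descending recursion. Similarly, its components in
the $y^jV_0$ can be matched by a sequence $(w'_j)_{j\le0}$. By reachability, adding elements of
$E^+$ and $E^-$ makes $w_0=w_0'$.
\end{proof}

Let $V^{(i)}$ denote the sum of the generalized eigenspaces of $h$ on $V$ with eigenvalues in
$O_i$. For a fractional ideal of $R$, let $\deg_i$ be the sum of its orders at the points of $O_i$.
For a lattice $M$, we define $c(M)\in\Z^m$ by
\begin{equation}\label{c}
c_i(M)=\dim V_0^{(i)}-\dim V_1^{(i)}=\deg_i\kappa(\Lambda^-)-\deg_i\kappa(\Lambda^+).
\end{equation}
The two expressions agree because the torsion of $W$ contributes equally to $V_0$ and $V_1$. Put
\[
P_i=Ax+A(h-\zeta_i),\qquad S_i=A/P_i .
\]
By Lemma~\ref{basic}(i), every finitely generated $A$-module has a class in $K_0(A)$.

\begin{lemma}\label{class}
We have $c_i(Mx)=c_i(M)+1$ for all $i$, and $[M]=[A]-\sum_ic_i(M)[S_i]$.
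\end{lemma}

\begin{proof}
For $f\in F$ we have $x^{-1}fx=\sigma^{-1}(f)$ and $yfx=a\sigma^{-1}(f)$. So passing from $M$ to
$Mx$ replaces $\kappa(\Lambda^+)$ by $\sigma^{-1}\kappa(\Lambda^+)$ and $\kappa(\Lambda^-)$ by
$a\,\sigma^{-1}\kappa(\Lambda^-)$. This proves the first claim.

By \eqref{seq}, $[M]=[A]-[U]$. The module $U$ depends exactly on the pair $(V_0,V_1)$ with its maps
$X,Y$. Let $T_\lambda$ be the pair of one-dimensional spaces on which $h$ acts by $\lambda$ and
$\lambda/t$, with $X=1$ and $Y=a(\lambda)$. It gives $U=A/A(h-\lambda)$, which has class zero.
Taking an eigenvector of $h$ shows that a simple pair is either $T_\lambda$ with $a(\lambda)\ne0$,
or one of the two composition factors of some $T_{\zeta_i}$. The factor with $V_1=0$ gives $U=S_i$,
so the other factor has class $-[S_i]$. Hence $[U]=\sum_ic_i(M)[S_i]$.
\end{proof}

\begin{lemma}\label{proj}
A lattice $M$ with $c(M)=0$ is projective if and only if $h$ is invertible on $V_0$ and $V_1$.
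\end{lemma}

\begin{proof}
Let a prime denote localization at the $\sigma$-stable set $\{f\in R:f(0)\ne0\}$. Then
$M/hM=M'/hM'$. The modules $V_j'$ depend only on $M'$, and $V'_j=0$ if and only if $h$ is
invertible on $V_j$.

Suppose that $V_0'=V_1'=0$. By \eqref{seq}, $M'\cong A'$, so $M/hM\cong\bar A$. As $h$ is injective
on $M$, the groups $\Tor_k^A(N,M)$, $k\ge1$, vanish for right modules $N$ killed by $h$. Hence they
vanish for all $h$-power torsion modules. They also vanish for $A_h$-modules, because $A_h\ot_AM$
is isomorphic to a left ideal of the hereditary ring $A_h$. For any $N$, the kernel and cokernel of
$N\to N\ot_AA_h$ are $h$-power torsion. So $M$ is flat, and therefore projective.

Conversely, suppose that $M$ is projective. Put $e=\ord_0a\in\{0,1\}$. For $\xi=\sum_jf_jx^j\in Q$,
define
\[
\omega_1(\xi)=\min_j\ord_0f_j,\qquad \omega_2(\xi)=\min_j(\ord_0f_j+ej).
\]
Then $A'=\{\omega_1\ge0,\ \omega_2\ge0\}$, and the minimal primes of $\bar A=A'/hA'$ are defined by
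$\omega_1>0$ and by $\omega_2>0$. For $e=0$ the two functions coincide. Right multiplication by
$h^kx^l$ adds $k$ to $\omega_1$ and $k+el$ to $\omega_2$. So we can choose $k,l$ such that both
functions have minimum zero on $M_1=Mh^kx^l$.

Now $M_1'\subseteq A'$, and the induced map $M_1/hM_1\to\bar A$ is nonzero at each minimal prime.
Its source is projective of rank one over the reduced ring $\bar A$, so the map is injective. This
means that $M_1'\cap hA'=hM_1'$. Since $M_1'$ contains a power of $h$, we conclude that $M_1'=A'$.
Thus $M'=A'x^{-l}h^{-k}$.

If $e=0$, we may take $l=0$. If $e=1$, say $\zeta_i=0$, then $c_i$ depends only on $M'$, and
Lemma~\ref{class} gives $-l=c_i(Ax^{-l})=c_i(M)=0$. In both cases $M'=A'h^{-k}$, so $V_0'=V_1'=0$.
\end{proof}

\begin{lemma}\label{matrices}
A datum with $h$ invertible on $V_0$ and $V_1$ is reachable. The isomorphism classes of such data
with $c=0$ are in bijection with $\cM(a;t)$, where $n=\dim V_0$.
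\end{lemma}

\begin{proof}
The submodule $W_1=W^++W^-$ contains $\Lambda^+$ and $\Lambda^-$. Prolonging a solution of
\eqref{plus} one step to the left shows that $X\pi_0W^+\subseteq\pi_1W^+$. If $(w_j)\in E^-$, then
$w_{-1}\in W^-$ and $X\pi_0w_0=XY\pi_1w_{-1}=\sigma(a)\pi_1w_{-1}$. Hence
$X\pi_0W_1\subseteq\pi_1W_1$, and symmetrically $Y\pi_1W_1\subseteq\pi_0W_1$. Therefore
$W/W_1=V_0/\pi_0W_1=V_1/\pi_1W_1$ is a finite-dimensional $A$-module on which $h$ is invertible.
It vanishes by Lemma~\ref{basic}(ii).

Let $H_j$ be the action of $h$ on $V_j$, and put $H=H_0$, $H'=tH_1$. Then \eqref{pair} becomes the
first four equations defining $\cM_n(a;t)$. The map $X$ identifies the generalized eigenspaces of
$H$ and $H'$ for every eigenvalue that is not a root of $a$. So $c=0$ if and only if $H$ and $H'$
have the same characteristic polynomial.

Assume that this is the case. Then $\dim V_0=\dim V_1$, so the generators of $\kappa(\Lambda^+)$ and
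$\kappa(\Lambda^-)$ are rational functions of the same degree. We can thus choose $\kappa$ and
generators $\ell^\pm$ of $\Lambda^\pm$ with $\kappa(\ell^-)=1$ and $\kappa(\ell^+)(\infty)=1$. This
choice is unique up to a scalar. Let
\[
V=\{w\in W:\kappa(w)(\infty)=0\}.
\]
Division with remainder gives $W=V\oplus\Lambda^-=V\oplus\Lambda^+$, which identifies both $V_0$
and $V_1$ with $V$. Put $\beta(v)=(h\kappa(v))(\infty)$ and $v_*=\ell^+-\ell^-\in V$. For $v\in V$
we have
\begin{equation}\label{W}
hv=H_0v+\beta(v)\ell^-=H_1v+\beta(v)\ell^+ .
\end{equation}
Hence $H_0-H_1=v_*\ot\beta$ has rank at most one, and we obtain a point of $\cM_n(a;t)$.

Conversely, take a quadruple acting on $V=\C^n$ with $n>0$, and put $H_0=H$, $H_1=H'/t$. Then
$H_0\ne H_1$, since otherwise $V$ would be an $A$-module excluded by Lemma~\ref{basic}(ii). So
$H_0-H_1=v_*\ot\beta$, uniquely up to rescaling the two factors. Define $W=V\oplus R\ell^-$ by the
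first equality in \eqref{W}, and put $\ell^+=\ell^-+v_*$. The formulas $\kappa(\ell^-)=1$ and
$\kappa(v)=\beta((h-H_0)^{-1}v)$ define an $R$-linear map with $\kappa(\ell^+)(\infty)=1$, for which
$V$ is the subspace described above. Rescaling $v_*$ and $\beta$ amounts to rescaling $\ell^\pm$.
Thus the two constructions are mutually inverse. For $n=0$ there is just one datum, that of $A$.
\end{proof}

To handle the other values of $c$, we use the analogue of a Morita equivalence from \cite{Ho}. Fix
$i$ and write $a=zb$ with $z=h-\zeta_i$. Put $g=b/b(\zeta_i)$, $\tilde a=(h-t\zeta_i)b$ and
$\tilde A=A(\tilde a)\subseteq Q$. The polynomial $\tilde a$ has the same orbits of roots as $a$.

\begin{lemma}\label{morita}
The left ideal $P_i$ is a progenerator with $\{\xi\in Q:P_i\xi\subseteq P_i\}=\tilde A$. It is given
by an idempotent matrix of trace $1-g+\sigma(g)$. The equivalence $P_i\ot_{\tilde A}-$ preserves
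rank and sends an $\tilde A$-lattice $M$ to $P_iM$. It raises $c_i$ by one and does not change the
other $c_k$.
\end{lemma}

\begin{proof}
Write $1-g=\alpha z$ with $\alpha\in R$, so that
\begin{equation}\label{dual}
1=\alpha\cdot z+gx^{-1}\cdot x .
\end{equation}
Both $P_i\alpha$ and $P_igx^{-1}$ lie in $A$, so \eqref{dual} is a dual basis. Hence $P_i$ is
projective, and the corresponding idempotent has trace $z\alpha+xgx^{-1}=1-g+\sigma(g)$. The trace
ideal of $P_i$ contains $z$ and $\sigma(g)$. These are coprime because $g(t\zeta_i)\ne0$, so $P_i$
is a generator.

The generator $\tilde y=\tilde ax^{-1}$ of $\tilde A$ equals $tz^{-1}yz$. Comparing homogeneous
components, we get
\[
P_i=\bigoplus_{j\ge1}Rx^j\oplus\bigoplus_{j\ge0}Ry^jz=x\tilde A+z\tilde A .
\]
So $P_i$ is a right ideal of $\tilde A$. Moreover, $gx^{-1}P_i\subseteq\tilde A$, since
$bx^{-1}z=t^{-1}\tilde y$. If $P_i\xi\subseteq P_i$, then \eqref{dual} gives
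$\xi=\alpha(z\xi)+gx^{-1}(x\xi)\in\tilde A$.

The bimodule $P_i$ becomes $Q$ after tensoring with $Q$ on either side, and it is flat over
$\tilde A$. So the equivalence preserves rank and sends $M$ to $P_iM$. Finally,
$R[x^{\pm1}]P_i=R[x^{\pm1}]$ and $R[y^{\pm1}]P_i=R[y^{\pm1}]z=zR[\tilde y^{\pm1}]$. Hence
$(P_iM)^+=M^+$ and $(P_iM)^-=zM^-$, and the last claim follows from \eqref{c}.
\end{proof}

As in \cite{Br}, let $\tau_i$ be the linear functional on $A$ that vanishes on $1$ and on all
components of nonzero degree, with $\tau_i(h^k)=\zeta_i^k/(1-t^k)$ for $k\ge1$. Then
$\tau_i(f-\sigma f)=f(\zeta_i)-f(0)$ for $f\in R$. The commutators of degree zero are spanned by the
elements $fa-\sigma(fa)$, so each difference $\tau_k-\tau_l$ is a trace. Lemma~\ref{morita} and the
equality $[S_i]=[A]-[P_i]$ give
\begin{equation}\label{pairing}
\langle\tau_k-\tau_l,[S_i]\rangle=g(\zeta_k)-g(\zeta_l)=\delta_{ik}-\delta_{il}.
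\end{equation}

\begin{theorem}\label{main}
Let $A=A(a)$ be as in Section~1.
\begin{enumerate}
\item[(i)] $K_0(A)$ is generated by $[A],[S_1],\dots,[S_m]$, with the single relation
$\sum_i[S_i]=0$.
\item[(ii)] Projective modules of rank at least two with the same class in $K_0(A)$ are isomorphic.
\item[(iii)] Let $\nu\in\N^m$ and $a_\nu=\prod_i(h-t^{\nu_i}\zeta_i)$. The isomorphism classes of
projective modules of class $[A]-\sum_i\nu_i[S_i]$ are in bijection with $\cM(a_\nu;t)$. Every
class of rank one has this form.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Intersecting a projective module $P$ with a full flag of direct summands of $Q\ot_AP$ gives a
filtration whose factors are isomorphic to lattices. So the listed classes generate $K_0(A)$ by
Lemma~\ref{class}. The same lemma applied to $Ax\cong A$ gives the relation. The rank and
\eqref{pairing} show that there are no others.

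(ii) Such modules are stably isomorphic, so Proposition~\ref{cancel} applies.

(iii) By (i) and Lemma~\ref{class}, we must classify the projective lattices with
$c(M)\in\nu+\Z(1,\dots,1)$ up to isomorphism. Applying Lemma~\ref{morita} $\nu_i$ times for each
$i$ reduces this to the case $\nu=0$ for the algebra $A(a_\nu)$. By Lemma~\ref{class}, each
isomorphism class then contains a lattice with $c(M)=0$, unique up to right multiplication by
$F^\times$. Now apply Proposition~\ref{bij} and Lemmas~\ref{proj} and~\ref{matrices}.
\end{proof}

Multiplying $a$ by a nonzero constant does not change $A(a)$, and it only rescales $Y$ in
$\cM(a;t)$. The bijection is explicit: for $\nu=0$, the module attached to a quadruple consists of
the finitely supported solutions of \eqref{plus}--\eqref{minus} in the $R$-module \eqref{W}.

\begin{example}\label{ex}
The set $\cM_1(a;t)$ is the surface $\{(X,Y,H)\in\C^3:XY=a(H),\ H\ne0\}$. For any $n\ge1$, choose
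distinct $\lambda_1,\dots,\lambda_n\in\C^\times$ with $\lambda_l\ne t\lambda_k$ for all $k,l$, and
choose $z_1,\dots,z_n\in\C^\times$. Put
\[
H=\diag(\lambda_k),\qquad X_{kl}=\frac{z_l}{\lambda_l-t\lambda_k},\qquad Y=a(H)X^{-1},\qquad
H'=XHX^{-1}.
\]
The Cauchy matrix $X$ is invertible, and $XH-tHX$ has rank one. So we obtain a point of
$\cM_n(a;t)$. It determines the unordered set of pairs $(\lambda_k,z_k)$, so this is a
$2n$-parameter family.
\end{example}

\section{Vector bundles over two glued quantum discs}

Let $0\le p,q<1$. The $*$-algebra $B=\cO(S^2_{pq})$ is generated by $f_0=f_0^*$ and $f_1$, with
\[
f_1^*f_1-qf_1f_1^*=(p-q)f_0+1-p,\quad f_0f_1-pf_1f_0=(1-p)f_1,\quad (1-f_0)(f_1f_1^*-f_0)=0 .
\]
In terms of $y=f_1$, $x=f_1^*$, $h_1=1-f_0$ and $h_2=f_0-f_1f_1^*$, we have
\[
yx=1-h_1-h_2,\quad xy=1-ph_1-qh_2,\quad h_1h_2=0,\quad h_1y=pyh_1,\quad h_2y=qyh_2 .
\]
The Chern number is the pairing with $\tr_\rho=\Tr\circ(\rho_2-\rho_1)$. Here the representations
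$\rho_1,\rho_2$ on $\ell^2(\N)$ send $y$ to weighted shifts, and
$\rho_1(h_1)=\diag(p^k)$, $\rho_2(h_2)=\diag(q^k)$, $\rho_1(h_2)=\rho_2(h_1)=0$.

Let $D_t=\C\langle x,y\rangle/(xy-tyx-1+t)$ be the quantum disc, and put $h=1-yx$. It maps onto
$C=\C[u^{\pm1}]$ by $y\mapsto u$, $x\mapsto u^{-1}$. As in \cite{CM}, $B$ is the fibre product
$D_p\times_CD_q$, with $h_1=(h,0)$ and $h_2=(0,h)$. Indeed, the relations and their adjoints show
that $B$ is spanned by the elements $1$, $x^k$, $y^k$ and $y^kh_ix^l$, and their images form a basis
of the fibre product. Every character of $B$ kills $h_1$ and $h_2$. So the rank used in \cite{HMS}
is the rank over $C$.

\begin{lemma}\label{disc}
Let $0\le t<1$. Projective $D_t$-modules of rank at least two are free, and those of rank one are
classified by $\cC(t)$. For $t>0$, those of rank zero vanish. For $t=0$, they are the mutually
non-isomorphic modules $(D_0h)^k$, $k\ge0$.
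\end{lemma}

\begin{proof}
For $t>0$ we have $D_t=A(1-h)$, and Theorem~\ref{main} applies with $m=1$. The algebra $D_0$ is the
Leavitt path algebra of the Toeplitz graph. By \cite[Theorem 3.5]{AMP}, its monoid of projective
modules is generated by $D_0$ and $D_0h$, with the single relation $D_0\cong D_0\oplus D_0h$.
\end{proof}

\begin{theorem}
The rank and the Chern number define an isomorphism $K_0(B)\to\Z^2$. The following is a complete list
of the projective $B$-modules, without repetitions.
\begin{enumerate}
\item[(i)] In rank $r\ge2$, the modules $\cL_\mu\oplus B^{r-1}$, $\mu\in\Z$.
\item[(ii)] In rank one, one module for each Chern number $\mu\in\Z$ and each point of
$\cC(p)\times\cC(q)$. The module $\cL_\mu$ corresponds to the matrices of size zero.
\item[(iii)] In rank zero, the modules $(Bh_1)^k\oplus(Bh_2)^l$ of Chern number $l-k$, where
$k=0$ unless $p=0$, and $l=0$ unless $q=0$.
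\end{enumerate}
\end{theorem}

\begin{proof}
We use Milnor patching \cite[\S2]{Mi}. Projective $B$-modules are equivalent to triples
$(M_1,M_2,\theta)$, where $M_1$ and $M_2$ are projective over $D_p$ and $D_q$, and
$\theta:C\ot M_1\to C\ot M_2$ is an isomorphism. Composing $\theta$ with an automorphism that lifts
to $M_1$ does not change the module. Elementary automorphisms of a direct sum always lift.

Put $G_k=(D_p,D_q,u^k)$. In rank $r\ge2$, both $M_i$ are free by Lemma~\ref{disc}. Since $C$ is
Euclidean, $\theta$ is a product of elementary matrices and a matrix
$\diag(\lambda u^k,1,\dots,1)$ with $\lambda\in\C^\times$. So the module is $G_k\oplus B^{r-1}$.

The matrix $\diag(u^k,u^{-k})$ is a product of elementary matrices. Hence, in rank one,
\begin{equation}\label{twist}
(M_1,M_2,u^k\theta)\oplus B\cong(M_1,M_2,\theta)\oplus G_k .
\end{equation}
In particular, $[G_k]-[B]=k([G_1]-[B])$, so $K_0(B)$ is generated by $[B]$ and $[G_1]$. By
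\cite{HMS}, $\cL_\mu$ has invariants $(1,\mu)$, so the map $K_0(B)\to\Z^2$ is onto. It is therefore
an isomorphism, and $G_1$ has Chern number $\pm1$. Thus the modules $G_k\oplus B^{r-1}$ are
distinguished by their Chern numbers, which proves (i).

For fixed $M_1,M_2$ of rank one, the isomorphisms $\theta$ modulo scalars form a torsor under
$u^\Z$. By \eqref{twist}, the Chern number maps this torsor bijectively onto $\Z$. So a module of
rank one is determined by $M_1$, $M_2$ and its Chern number, and all choices occur. The Hopf
fibration is trivial over each disc \cite{HMS2}, so for $\cL_\mu$ both $M_i$ are free. Now (ii)
follows from Lemma~\ref{disc}.

In rank zero there is nothing to glue. If $p=0$, then $h_1$ is an idempotent with
$\tr_\rho(h_1)=-1$. If $q=0$, then $h_2$ is an idempotent with $\tr_\rho(h_2)=1$. This gives (iii).
\end{proof}

\begin{corollary}
For $p,q>0$, the positive cone of $K_0(\cO(S^2_{pq}))\cong\Z^2$ equals
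$\{0\}\cup(\Z_{>0}\times\Z)$. If $p=0$, one adds $\{0\}\times\Z_{<0}$. If $q=0$, one adds
$\{0\}\times\Z_{>0}$.
\end{corollary}

\section{Vector bundles over the Podle\'s spheres}

Let $0<q<1$ and $0\le s\le1$. In the presentation used in \cite{HMS}, the algebra
$B=\cO(S^2_{q,s})$ of the Podle\'s sphere \cite{Po} is generated by $K=K^*$ and $L$, with
\[
LK=q^2KL,\qquad L^*L=(1-K)(K+s^2),\qquad LL^*=(1-q^2K)(q^2K+s^2).
\]
Thus $B=A(a)$ with
\[
h=K,\quad x=L,\quad y=L^*,\quad t=q^2,\quad a=(1-h)(h+s^2),\quad \zeta_1=1,\quad \zeta_2=-s^2 .
\]
The two orbits are disjoint. The counit kills $K$, so by Lemma~\ref{basic}(iii) it computes the
rank. The Chern number is the pairing with $\tr_\pi=\Tr\circ(\pi_--\pi_+)$, where $\pi_\pm(L)$ are
weighted shifts, $\pi_+(K)=\diag(q^{2n})$ and $\pi_-(K)=\diag(-s^2q^{2n})$. Summing geometric series
gives $\tr_\pi=\tau_2-\tau_1$. By Lemma~\ref{class} and \eqref{pairing}, a lattice $M$ has Chern
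number $c_1(M)-c_2(M)$.

The next two lemmas locate the Hopf line bundles in our classification.

\begin{lemma}\label{unique}
Up to isomorphism, there is at most one graded projective $B$-module of rank one and Chern number
$\mu$ that is generated in $|\mu|+1$ consecutive degrees.
\end{lemma}

\begin{proof}
Put $k=|\mu|$. Since $Q$ is a graded division ring, such a module is isomorphic to a graded lattice
$M=\bigoplus_jx^j\mathfrak a_j$ generated in degrees $0,\dots,k$. Here the $\mathfrak a_j$ are
fractional ideals of $R$. Stability under $x$ and $y$ means that
$\mathfrak a_j=\sigma^{-j}(d_j)\,\mathfrak a_{j+1}$ for divisors $d_j$ of $a$, defined up to scalars.
The condition on generators gives $d_j=1$ for $j\ge k$ and $d_j=a$ for $j<0$.

Hence $\kappa(\Lambda^+)=\mathfrak a_k$ and $\kappa(\Lambda^-)=\mathfrak a_0$. So $c_i(M)$ is the
number of $j\in\{0,\dots,k-1\}$ with $d_j(\zeta_i)=0$. The equation $c_1-c_2=\mu$ forces all these
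$d_j$ to be $h-\zeta_1$ if $\mu>0$, and $h-\zeta_2$ if $\mu<0$. This determines $M$ up to right
multiplication by $F^\times$.
\end{proof}

\begin{lemma}\label{hopf}
The module $\cL_\mu$ is graded, and it is generated in $|\mu|+1$ consecutive degrees.
\end{lemma}

\begin{proof}
Recall that $\cL_\mu=\{v\in\cO(SU_q(2)):\Delta_Rv=v\ot u^{-\mu}\}$, where $\Delta_R$ is the right
coaction defining the Hopf fibration. The standard left coaction of $\cO(U(1))$ commutes with
$\Delta_R$, so it grades $\cL_\mu$. It gives weight $1$ to the generators $\alpha,\gamma^*$ and
weight $-1$ to $\alpha^*,\gamma$. The elements
\[
K=s(\gamma\alpha+\alpha^*\gamma^*)+(1-s^2)\gamma^*\gamma,\qquad
L=s(\alpha^2-q\gamma^{*2})+(1-s^2)\alpha\gamma^*
\]
have weights $0$ and $2$. So on $B$ the weight is twice the degree.

The strong connection of \cite{BM} (see \cite[Lemma 3.1]{HMS}) has the form
$\ell(u^{-\mu})=(S\ot\mathrm{id})\Delta(\xi_\mu)$, where $\xi_\mu$ is a product of $|\mu|$ linear
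combinations of $\alpha,\alpha^*,\gamma,\gamma^*$. For $v\in\cL_\mu$, the tensor $v\,\ell(u^{-\mu})$
lies in $B\ot\cL_\mu$, and multiplication maps it to $v$ \cite{BH}. So $\cL_\mu$ is generated by its
intersection with the span of the products of $|\mu|$ generators. This intersection is graded, with
weights among $-|\mu|,-|\mu|+2,\dots,|\mu|$.
\end{proof}

\begin{theorem}
The rank and the Chern number define an isomorphism $K_0(B)\to\Z^2$. The following is a complete list
of the nonzero projective $B$-modules, without repetitions.
\begin{enumerate}
\item[(i)] In rank $r\ge2$, the modules $\cL_\mu\oplus B^{r-1}$, $\mu\in\Z$.
\item[(ii)] In rank one, one module for each Chern number $\mu\in\Z$ and each point of
\[
\bigsqcup_{n\ge0}\cM_n\big((q^{2\mu}-h)(h+s^2);q^2\big).
\]
The module $\cL_\mu$ corresponds to $n=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}(i), the classes $[B]$ and $-[S_1]$ form a basis of $K_0(B)$. By
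\eqref{pairing}, their invariants are $(1,0)$ and $(0,1)$. A nonzero projective module has positive
rank, because it embeds in a free $Q$-module. Since $\cL_\mu$ has invariants $(1,\mu)$ by
\cite{HMS}, part (i) follows from Theorem~\ref{main}(ii).

For (ii), apply Theorem~\ref{main}(iii) with $\nu=(\mu,0)$ if $\mu\ge0$, and with $\nu=(0,-\mu)$ if
$\mu<0$. In the first case the roots of $a_\nu$ are $q^{2\mu}$ and $-s^2$. In the second case,
multiplying $H$ and $H'$ by $q^{2\mu}$ moves the roots to these values.

The point $n=0$ gives the product of $|\mu|$ bimodules from Lemma~\ref{morita}. Each of them is
generated as a left module in degrees $0$ and $1$. So the product is a graded lattice generated in
degrees $0,\dots,|\mu|$. By Lemmas~\ref{unique} and~\ref{hopf}, it is isomorphic to $\cL_\mu$.
\end{proof}

\begin{corollary}
The positive cone of $K_0(\cO(S^2_{q,s}))\cong\Z^2$ equals $\{0\}\cup(\Z_{>0}\times\Z)$. Every
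projective module of rank at least two is a direct sum of Hopf line bundles. For every $\mu$, there
are uncountably many mutually non-isomorphic modules $M$ with $M\oplus B\cong\cL_\mu\oplus B$.
\end{corollary}

\end{document}
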